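\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\llie}{\mathfrak l}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\zz}{\mathfrak z}
\newcommand{\alie}{\mathfrak a}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
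\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\title[Levi quotients and seaweed cohomology]{Levi quotients and the adjoint cohomology of seaweed Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\s$ be a seaweed subalgebra of a complex reductive Lie algebra, with center $Z$ and
reductive factor $\rr$. We give a short proof of the central comparison theorem of Coll and Hylton:
the natural maps
\[
 H^\bullet(\s,Z)\longrightarrow H^\bullet(\s,\s),\qquad
 H^\bullet(\rr,\C)\longrightarrow H^\bullet(\s,\C)
\]
are isomorphisms, so that $H^\bullet(\s,\s)\cong H^\bullet(\rr,\C)\otimes Z$. We embed $\s/Z$ in the sum
of the semisimple quotients of the two parabolics defining $\s$. A grading element and a Casimir element
show that this sum and the cokernel both have zero cohomology. No spectral sequence is used, and
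Tolpygo's vanishing theorem for parabolics is obtained as a special case instead of being assumed.
\end{abstract}
\maketitle

\section{Introduction}
Two parabolic subalgebras that together span a reductive Lie algebra $\g$ meet in a subalgebra $\s$
called a seaweed, or biparabolic. These algebras were introduced by Dergachev and Kirillov \cite{DK00} for
$\mathfrak{gl}_n$ and by Panyushev \cite{Pan01} in general, and every parabolic or Levi subalgebra is one
of them. The groups $H^\bullet(\s,\s)$ contain the outer derivations of $\s$, its infinitesimal
deformations, and the obstructions to extending those deformations \cite{NR67}.

Coll and Hylton computed all of these groups for simple $\g$ \cite[Theorem~1.1]{CH26}. Our purpose is to
prove their theorem by a shorter and more elementary argument. We allow $\g$ to be reductive, since this
changes nothing in the proof. All Lie algebras and coefficient modules are complex and of finite dimension.

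\begin{theorem}[Central comparison]\label{thm:main}
Let $\s$ be a seaweed in a reductive Lie algebra, with center $Z$. Write $\s=\rr\ltimes\n$, where
$\rr$ is the standard reductive factor and $\n$ is the nilpotent ideal given in \eqref{eq:rn}.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item The map $H^n(\s,Z)\to H^n(\s,\s)$ induced by $Z\hookrightarrow\s$ is bijective for every $n\geq0$.
\item The projection $\pi:\s\to\s/\n\cong\rr$ induces an isomorphism of graded algebras
\[
 \pi^*:H^\bullet(\rr,\C)\xrightarrow{\ \sim\ }H^\bullet(\s,\C).
\]
\item The canonical map
\[
 H^\bullet(\rr,\C)\otimes Z\longrightarrow H^\bullet(\s,\s),\qquad
 [\omega]\otimes z\longmapsto[(\pi^*\omega)\,z],
\]
is an isomorphism of graded $H^\bullet(\s,\C)$-modules, where the action on the left comes from \textup{(ii)}.
\end{enumerate}
\end{theorem}

For parabolic subalgebras of semisimple Lie algebras this says that $H^\bullet(\s,\s)=0$, a theorem of
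Tolpygo \cite{Tol72}; Borel subalgebras were also treated by Leger and Luks \cite{LL72}. As reported in
\cite{CH26}, Elashvili and Rakviashvili \cite{ER16} announced $H^n(\s,\s)\cong H^n(\s,Z)$ for seaweeds in
$\mathfrak{sl}_n$, outlined a proof, and proposed the extension to semisimple $\g$. The only proof in all
types known to us is the one in \cite{CH26}. It takes Tolpygo's theorem as input and derives a relative
form of it from a Hochschild--Serre spectral sequence. It then splits the $\rr$-invariant cochains on $\n$
into two parts, glues primitives in degree one, and compares two further spectral sequences.

We work with the coefficient module instead. Each of the two parabolics defining $\s$ has a largest
semisimple quotient; call these $M_A$ and $M_B$. The two projections give an exact sequence of $\s$-modules
\begin{equation}\label{eq:key}
 0\longrightarrow\s/Z\longrightarrow M_A\oplus M_B\longrightarrow Q\longrightarrow0.
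\end{equation}
For each of $M_A$, $M_B$ and $Q$, a grading element reduces the cohomology to a group of the form
$H^\bullet(\qq,\llie/Z(\llie))$, with $\qq$ parabolic in a reductive algebra $\llie$. The Casimir element
of $\llie$ acts on such a group both as zero and as the identity. Hence $H^\bullet(\s,\s/Z)=0$, which is
part~(i). The same reduction by a grading gives part~(ii).

The contribution of this paper is the use of \eqref{eq:key}. The two lemmas applied to it are classical,
and we prove both. The first is the weight reduction given by Cartan's homotopy formula
\cite[\S1.5]{Fuk86}, \cite{Ger12}. The second combines the arguments of Shapiro's lemma and Wigner's lemma
\cite[Chapter~I]{BW00}, and it could also be read off from Kostant's theorem \cite{Kos61}. Our grading
element $h$ and the parabolics $\s\cap\llie_A$ and $\s\cap\llie_B$ already occur in \cite{CH26}, although no
result of that paper is used. The embedding in \eqref{eq:key} is related to the embedding of a Borel
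subalgebra in its Drinfeld double $\g\oplus\h$ \cite{Dri87}.

Section~2 constructs \eqref{eq:key}, Section~3 contains the two lemmas, and Section~4 deduces
Theorem~\ref{thm:main}. Consequences and examples follow in Sections~5 and~6.

\section{Root-theoretic structure and the Levi quotients}
Fix a Cartan subalgebra $\h$ of $\g$, with roots $\Delta$, simple roots $\Pi$, and opposite Borel
subalgebras $\bb^\pm$. For $I\subseteq\Pi$, let $\Delta_I$ be the set of roots in the span of $I$, and put
\[
 \llie_I=\h\oplus\bigoplus_{\alpha\in\Delta_I}\g_\alpha,\qquad
 \p_I^\pm=\llie_I+\bb^\pm,\qquad
 \zz_I=Z(\llie_I)=\bigcap_{\alpha\in I}\ker\alpha\subseteq\h,\qquad
 M_I=\llie_I/\zz_I.
\]
After an inner automorphism of $\g$, any seaweed takes the standard form
\[
 \s=\p_A^+\cap\p_B^-\qquad(A,B\subseteq\Pi)
\]
\cite{Pan01}, and we assume this form from now on. The roots of $\s$ are the negative roots in $\Delta_A$
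and the positive roots in $\Delta_B$. Thus $\s=\rr\oplus\n$, with
\begin{equation}\label{eq:rn}
 \rr=\llie_A\cap\llie_B=\llie_{A\cap B},\qquad \n=\uu_A^-\oplus\uu_B^+.
\end{equation}
Here $\uu_A^-$ is the sum of the negative root spaces with root in $\Delta_A\setminus\Delta_B$, and $\uu_B^+$ is
the sum of the positive root spaces with root in $\Delta_B\setminus\Delta_A$.

\begin{lemma}\label{lem:center}
One has $\zz_A\cap\zz_B=Z$ and $\zz_A+\zz_B=Z(\rr)$.
\end{lemma}
\begin{proof}
Since $\h\subseteq\s$ is its own centralizer, $Z$ is the common kernel in $\h$ of the roots of $\s$.
These roots have the same span as $A\cup B$, which gives the first equality. The annihilator of
$\zz_A+\zz_B$ in $\h^*$ is $\spn A\cap\spn B$. This equals $\spn(A\cap B)$ because $\Pi$ is linearly
independent, and the second equality follows.
\end{proof}

Choose $h_A,h_B\in\h$ whose values on the simple roots are
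\[
 \alpha(h_A)=\begin{cases}0,&\alpha\in A,\\1,&\alpha\notin A,\end{cases}\qquad
 \alpha(h_B)=\begin{cases}0,&\alpha\in B,\\-1,&\alpha\notin B,\end{cases}
\]
and let $h=h_A+h_B$. We write $V^t$ for the kernel of an element $t$ acting on a module $V$, and $V_+$
for the sum of the eigenspaces of $h$ with positive eigenvalue.

The parabolic $\p_A^+$ is the sum of the nonnegative eigenspaces of $\ad h_A$, and $\llie_A$ is the zero
eigenspace. The same holds for $\p_B^-$, $h_B$ and $\llie_B$. So $h_A$, $h_B$ and $h$ all have nonnegative
integer eigenvalues on $\s$, and
\begin{equation}\label{eq:s}
 \s^{h_A}=\s\cap\llie_A,\qquad \s^{h_B}=\s\cap\llie_B,\qquad \s^h=\rr,\qquad \s_+=\n.
\end{equation}
In particular, $\n$ is a nilpotent ideal. The element $h$ acts as $h_B$ on $\llie_A$ and as $h_A$ on
$\llie_B$, so
\begin{equation}\label{eq:l}
 \llie_A^h=\llie_B^h=\rr,\qquad (\llie_A)_+=\uu_A^-,\qquad (\llie_B)_+=\uu_B^+.
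\end{equation}

The projections $\p_A^+\to\llie_A\to M_A$ and $\p_B^-\to\llie_B\to M_B$ are Lie algebra homomorphisms.
Their restrictions to $\s$ make $M_A$ and $M_B$ into $\s$-modules, and together form an $\s$-module map
\[
 \varphi:\s\longrightarrow M_A\oplus M_B.
\]
Let $Q$ be its cokernel.

\begin{proposition}\label{prop:key}
The kernel of $\varphi$ is $Z$, so \eqref{eq:key} is exact. The eigenvalues of $h$ on $Q$ are nonpositive
integers, and $Q^h\cong\rr/Z(\rr)$ as an $\rr$-module.
\end{proposition}
\begin{proof}
The map $\varphi$ respects the grading by $h$. The projection to $\llie_A$ is the identity on $\uu_A^-$
and zero on $\uu_B^+$, and the projection to $\llie_B$ does the reverse. By \eqref{eq:s} and \eqref{eq:l},
$\varphi$ is therefore bijective in positive degrees. In degree zero it is the diagonal map in the exact
sequence of $\rr$-modules
\[
 0\longrightarrow\zz_A\cap\zz_B\longrightarrow\rr\longrightarrow\rr/\zz_A\oplus\rr/\zz_B
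 \xrightarrow{\ (x,y)\mapsto x-y\ }\rr/(\zz_A+\zz_B)\longrightarrow0.
\]
Since $\s$ has no negative degrees, Lemma~\ref{lem:center} completes the proof.
\end{proof}

\section{Two lemmas on cohomology}
\subsection{The grading input}
We write $C^\bullet(\alie,V)=\Hom(\bigwedge^\bullet\alie,V)$ for the Chevalley--Eilenberg complex and $d$ for
its differential.

\begin{lemma}\label{lem:grading}
Let $\alie$ be a Lie algebra and $V$ an $\alie$-module. Suppose that $t\in\alie$ acts diagonalizably, with
nonnegative integer eigenvalues on $\alie$ and nonpositive integer eigenvalues on $V$. Then restriction to
$\alie^t$, followed by projection onto $V^t$, induces an isomorphism
\[
 H^\bullet(\alie,V)\xrightarrow{\ \sim\ }H^\bullet(\alie^t,V^t).
\]
\end{lemma}
\begin{proof}
The natural action $\theta_t$ of $t$ on $C^\bullet(\alie,V)$ is diagonalizable. Cartan's formula reads
$\theta_t=d\iota_t+\iota_td$, where $\iota_t$ inserts $t$ as the first argument. So $\theta_t$ commutes with $d$
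and is zero on cohomology. Its eigenspaces for nonzero eigenvalues are therefore acyclic subcomplexes.

A homogeneous cochain with arguments of degrees $i_1,\ldots,i_q\geq0$ and values of degree $j\leq0$ has
eigenvalue $j-i_1-\cdots-i_q$. This vanishes exactly when $j=i_1=\cdots=i_q=0$. Hence the chain map
$C^\bullet(\alie,V)\to C^\bullet(\alie^t,V^t)$ in the statement is bijective on the zero eigenspace and kills
the others.
\end{proof}

\subsection{The Casimir input}
The next lemma includes the case $\qq=\llie$.

\begin{lemma}\label{lem:casimir}
If $\llie$ is reductive and $\qq$ is a subalgebra containing a Borel subalgebra of $\llie$, then
\[
 H^\bullet(\qq,\llie/Z(\llie))=0.
\]
\end{lemma}
\begin{proof}
Put $V=\llie/Z(\llie)\cong[\llie,\llie]$ and $U=U(\llie)$. Let $\Omega=\sum_ix_ix^i$ be the Casimir element
formed from bases of $[\llie,\llie]$ dual under its Killing form $\kappa$. It is central in $U$. It acts
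as the identity on $V$, because for $y,z\in[\llie,\llie]$,
\[
 \kappa(\Omega y,z)=\sum_i\kappa\bigl(x^i,[y,[z,x_i]]\bigr)=\tr(\ad y\,\ad z)=\kappa(y,z).
\]
Choose a Cartan subalgebra and positive roots of $[\llie,\llie]$ whose Borel subalgebra lies in $\qq$.
For an orthonormal basis $(t_j)$ of this Cartan subalgebra and root vectors with
$\kappa(e_\alpha,e_{-\alpha})=1$, we have
\[
 \Omega=\sum_jt_j^2+\sum_{\alpha>0}\bigl(2e_{-\alpha}e_\alpha+[e_\alpha,e_{-\alpha}]\bigr)\in U\qq.
\]
Being central, $\Omega$ therefore annihilates $U/U\qq$.

The standard complex $U(\qq)\otimes\bigwedge^\bullet\qq$ is a free resolution of the trivial $\qq$-module
\cite[\S7.7]{Wei94}, and $U$ is a free right $U(\qq)$-module by the Poincar\'e--Birkhoff--Witt theorem.
Tensoring with $U$ over $U(\qq)$ gives a free resolution $P_\bullet=U\otimes\bigwedge^\bullet\qq$ of the
$U$-module $U/U\qq$, with
\[
 \Hom_U(P_\bullet,V)=C^\bullet(\qq,V).
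\]
Multiplication by $\Omega$ is a $U$-linear chain map of $P_\bullet$ lifting the zero endomorphism of
$U/U\qq$. Lifts to projective resolutions are unique up to homotopy \cite[Theorem~2.2.6]{Wei94}, so this
map is null-homotopic. The map it induces on $\Hom_U(P_\bullet,V)$ is $f\mapsto\Omega f=f$. Thus the
identity of $C^\bullet(\qq,V)$ is null-homotopic.
\end{proof}

\section{Central comparison and ordinary cohomology}
Trivial coefficients need only the first lemma.

\begin{proposition}\label{prop:ordinary}
The inflation map $\pi^*:H^\bullet(\rr,\C)\to H^\bullet(\s,\C)$ is an isomorphism of graded algebras.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:grading} with $t=h$, restriction $H^\bullet(\s,\C)\to H^\bullet(\rr,\C)$ is bijective.
Since $\pi$ is the identity on $\rr$, the inverse of restriction is $\pi^*$. Pullback of forms preserves
wedge products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
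The element $h_A$ acts as zero on $M_A$, the element $h_B$ acts as zero on $M_B$, and $h$ has nonpositive
eigenvalues on $Q$ by Proposition~\ref{prop:key}. Lemma~\ref{lem:grading}, applied to these three elements,
and \eqref{eq:s} give
\begin{align*}
 H^\bullet(\s,M_A)&\cong H^\bullet\bigl(\s\cap\llie_A,\ \llie_A/Z(\llie_A)\bigr),\\
 H^\bullet(\s,M_B)&\cong H^\bullet\bigl(\s\cap\llie_B,\ \llie_B/Z(\llie_B)\bigr),\\
 H^\bullet(\s,Q)&\cong H^\bullet\bigl(\rr,\ \rr/Z(\rr)\bigr).
\end{align*}
The algebra $\s\cap\llie_A$ contains the Borel subalgebra $\bb^-\cap\llie_A$ of $\llie_A$, and
$\s\cap\llie_B$ contains the Borel subalgebra $\bb^+\cap\llie_B$ of $\llie_B$. So all three right-hand sides
vanish by Lemma~\ref{lem:casimir}. The long exact sequence of \eqref{eq:key} yields
\[
 H^\bullet(\s,\s/Z)=0,
\]
and the long exact sequence of $0\to Z\to\s\to\s/Z\to0$ then gives (i).

Part (ii) is Proposition~\ref{prop:ordinary}. As $\s$ acts trivially on $Z$, we have
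$C^\bullet(\s,Z)=C^\bullet(\s,\C)\otimes Z$. The map in (iii) is thus the composite
\[
 H^\bullet(\rr,\C)\otimes Z\xrightarrow{\ \pi^*\otimes1\ }H^\bullet(\s,\C)\otimes Z
 =H^\bullet(\s,Z)\longrightarrow H^\bullet(\s,\s).
\]
Both arrows are bijective, by (ii) and (i). Both are $H^\bullet(\s,\C)$-linear: the first by the definition
of the action, and the second because a map of coefficients commutes with the wedge product by scalar forms.
\end{proof}

\begin{remark}
The radical of $\s$ is $Z(\rr)\oplus\n$ and $[h,\n]=\n$, so $\n=[\s,\rad\s]$. When $\rr$ is read as $\s/\n$,
the maps in Theorem~\ref{thm:main} therefore depend only on the Lie algebra $\s$.
\end{remark}

\section{Consequences}
The applications in \cite[Section~5]{CH26} can now be based on the proof above. We record two of them.

\begin{corollary}\label{cor:betti}
For every $n\geq0$,
\[
 \dim H^n(\s,\s)=\bigl(\dim\h-|A\cup B|\bigr)\dim H^n(\llie_{A\cap B},\C).
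\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:center} gives $\dim Z=\dim\h-|A\cup B|$. Apply Theorem~\ref{thm:main}(iii).
\end{proof}

\begin{corollary}\label{cor:acyclic}
Suppose that $\g$ is semisimple. Then $H^\bullet(\s,\s)=0$ if and only if $A\cup B=\Pi$. In particular,
every parabolic subalgebra of $\g$ has zero adjoint cohomology, which is Tolpygo's theorem.
\end{corollary}
\begin{proof}
Use Corollary~\ref{cor:betti}, noting that $\dim\h=|\Pi|$ and $H^0(\llie_{A\cap B},\C)=\C$. The parabolics
are the case $B=\Pi$.
\end{proof}

\section{Examples}
\begin{example}[Borel and Levi subalgebras]
Let $\g$ be semisimple. For $A=\varnothing$ and $B=\Pi$, we have $M_A=0$ and $M_B=\g$, and \eqref{eq:key} becomes
\[
 0\longrightarrow\bb^+\longrightarrow\g\longrightarrow\g/\bb^+\longrightarrow0.
\]
The middle term is acyclic by Lemma~\ref{lem:casimir}, and the last by Lemma~\ref{lem:grading}.
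For $A=B$, the seaweed is $\llie_A$, and \eqref{eq:key} is the diagonal embedding of $M_A$ in $M_A\oplus M_A$.
\end{example}

\begin{example}[A two-sided seaweed in $\mathfrak{gl}_4$]
Take $A=\{\alpha_1,\alpha_2\}$ and $B=\{\alpha_2,\alpha_3\}$. Then $\dim\s=10$, the center consists of the
scalar matrices, and $\rr\cong\mathfrak{gl}_1\oplus\mathfrak{gl}_2\oplus\mathfrak{gl}_1$. The sequence
\eqref{eq:key} embeds $\s/Z$ in $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$. Its seven-dimensional cokernel consists of
$\mathfrak{sl}_2$ in degree $0$ and a four-dimensional space in degree $-1$. Theorem~\ref{thm:main} gives
\[
 \sum_{n\geq0}\dim H^n(\s,\s)\,x^n=(1+x)^3(1+x^3).
\]
\end{example}

\end{document}
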